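# Arcs and topological dimension of the support of super-Brownian motion with stable branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a fixed time, the support of super-Brownian motion in $\mathbb R^d$ with $(1+\beta)$-stable branching is known to be totally disconnected if $d>4/\beta$. We show that it contains arcs if $d\le 4/\beta-C\log(2/\beta)$, although it is Lebesgue null for $d>2/\beta$. For $\beta=\lambda/d$, with $\lambda>2$ outside a discrete set and $d$ large, we show that its topological dimension equals $\lfloor 2/(\lambda-2)\rfloor$.

## 1. Introduction, main results and discussion

Let $d\ge1$ and $\beta\in(0,1]$. Super-Brownian motion with $(1+\beta)$-stable branching is the Markov process $X$ of finite measures on $\mathbb R^d$ with $\mathbf E e^{-\langle X_t,\varphi\rangle}=e^{-\langle X_0,u_t\rangle}$, where
$$\partial_tu=\tfrac12\Delta u-u^{1+\beta},\qquad u_0=\varphi\ge0 .$$
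Throughout, $t>0$ and the finite measure $X_0=\mu$ are fixed, and $S_t$ is the closed support of $X_t$.

The size of $S_t$ is well understood. The measure $X_t$ is absolutely continuous exactly when $d<2/\beta$ (Fleischmann [8]), and on $\{X_t\neq0\}$ the Hausdorff dimension of $S_t$ is $\min\{d,2/\beta\}$ (Delmas [4]). For $d=1$ the density is continuous, so the support contains intervals; see Mytnik and Perkins [12]. For $d=\beta=1$ the boundary of the zero set was studied in [11, 9].

Much less is known about the topology of $S_t$ in higher dimensions. For $\beta=1$ and $d\ge3$, Tribe [15] proved that the connected component of $X_t$-almost every point is trivial; see also Abraham [1]. For $\beta=1$ and $d\ge4$, Perkins proved that $S_t$ is totally disconnected, and he asked what happens for $d=2,3$; see [14, Section III.6]. Delmas [4] obtained total disconnectedness for stable branching when $d>4/\beta$. Zhou [16] proved analogues for $\Lambda$-Fleming–Viot processes and noted that the lower dimensions are open.

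The reason for total disconnectedness is that, for $d>4/\beta$, different families have disjoint supports. In the range $2/\beta\le d<4/\beta$ this argument fails, while $X_t$ is still singular. To our knowledge, the question has not been decided for any pair $(d,\beta)$ in that range. In particular, it was not known whether the transition takes place near $2/\beta$, near $4/\beta$, or in between. Our first result locates it at $4/\beta$, up to a logarithmic term.

**Theorem 1.1 (Arcs).** *There is an absolute constant $C_0$ with the following property. If*
$$d\le \frac4\beta-C_0\log\frac2\beta, \tag{1.1}$$
*then, with probability one, $S_t\cap U$ contains an arc for every open set $U$ with $X_t(U)>0$.*

Write $\dim$ for topological (covering) dimension. A nonempty compact set is totally disconnected if and only if its dimension is $0$. The appearance of arcs turns out to be the first in a sequence of transitions.

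**Theorem 1.2 (Topological dimension).** *There is an absolute constant $C_0$ such that, for every integer $j\ge1$, the following statements hold with probability one for all open $U$ with $X_t(U)>0$.*

(a) *If $\frac2{\beta d}<\frac j{j+1}$, then $\dim S_t<j$.*

(b) *If $\frac2{\beta d}>1$, then $S_t\cap U$ has nonempty interior.*

(c) *We have $\dim(S_t\cap U)\ge j$ if*
$$\frac j{j+1}+C_0\Big(\frac jd\Big)^{1/3}\le\frac2{\beta d}\le1. \tag{1.2}$$

Parts (a) and (c) give an exact formula.

**Corollary 1.3.** *Let $\lambda>2$ be such that $2/(\lambda-2)$ is not an integer. If $d$ is large enough and $\beta=\lambda/d$, then*
$$\dim S_t=\Big\lfloor\frac2{\lambda-2}\Big\rfloor\qquad\text{a.s. on }\{X_t\ne0\}.$$

**Remark 1.4.** Singularity of $X_t$ therefore does not imply total disconnectedness. The support can contain arcs when its Hausdorff dimension is only $d/2+O(\log d)$. At $\beta=2/d$, where $X_t$ first becomes singular, part (c) gives $\dim S_t\ge cd^{1/4}$ for large $d$.

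**Remark 1.5.** The constant $C_0$ is large, so in the singular range our lower bounds apply only to small $\beta$. Of the roughly $2/\beta$ dimensions in that range, $O(\log(2/\beta))$ remain undecided. They include Perkins' original cases $\beta=1$, $d=2,3$, which we do not settle.

Our approach comes from the multifractal analysis of the one-dimensional density by Mytnik and Wachtel [13]. They trace exceptional points of $X_t$ to unusually big jumps just before time $t$. A lower bound on the local mass lets them compare these jumps with an independent family, and hence find one near every point. The effect of such a jump may be cancelled, but this takes two rare events at the same place, and the probability of that is squared.

We iterate this scheme. A big jump itself supplies the mass that produces big jumps at the next scale, and for small $\beta$ very little Hausdorff dimension is lost by keeping only these. They are ubiquitous: some occur in every direction from their predecessor (Section 4.2). Lines of descent can therefore be steered, and $j+1$ of them can be kept together once $2/(\beta d)$ is slightly above $j/(j+1)$. This lets us push a $j$-dimensional cube into the support, one scale at a time (Section 4.3). The construction survives a single failure below any jump, and double failures are too rare to matter (Lemma 2.4).

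Some ingredients have other sources. The recursion in Lemma 2.4 follows Chayes, Chayes and Durrett [2]. Theorem 1.2(a) extends the argument of Perkins and Delmas, and for $j=1$ it is the result of [4]. Lemma 5.2 is a geometric form of the mutual covering argument of information theory [7]. Paths in a different high-dimensional random fractal, the thick points of a log-correlated field, were found by Ding, Gwynne and Zhuang [5].

## 2. Preliminaries

We write $c,C$ for positive constants whose values may change. From Section 2.3 on they are absolute, except in Sections 3 and 4.1. The standard Gaussian measure on $\mathbb R^d$ is denoted by $\gamma$.

### 2.1. The genealogy of $X_t$

We refer to time $t-s$ as *depth* $s$. Consider particles performing independent standard Brownian motions. At depth $s$ a particle dies at rate $1/s$, so a particle alive at depth $a$ dies at a depth uniform on $(0,a)$. It is replaced, at the same place, by $\xi$ particles, where
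$$\mathbf Ez^\xi=\beta^{-1}\big((1-z)^{1+\beta}-1+(1+\beta)z\big).$$
The motions are independent of the family tree. Start at depth $t$ from a Poisson process of intensity $(\beta t)^{-1/\beta}\mu$, and let $Z_s$ be the counting measure of the positions at depth $s$.

We use the following known representation: *as $s\downarrow0$, the measures $(\beta s)^{1/\beta}Z_s$ converge weakly, a.s., to a random measure with the law of $X_t$.* See [3, Section 3], and [6, Section 2.7] for the tree. We take this limit as our version of $X_t$.

The descendants of one particle have a limit measure in the same way. We call its support the *cluster* of the particle. For each $s$, the set $S_t$ is the union of the finitely many clusters of particles at depth $s$.

Expanding the generating function gives
$$\mathbf P(\xi>k)=\frac1k\prod_{i=1}^{k-1}\Big(1-\frac\beta i\Big),\qquad k\ge1.$$
In particular $\xi\ge2$, so the number of descendants of any particle increases to infinity. Since $1-\beta/i\ge(1-1/i)^\beta$, we also have
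$$\tfrac12k^{-1-\beta}\le\mathbf P(\xi>k)\le k^{-1}\qquad\text{if }\beta\le\tfrac12. \tag{2.1}$$

Let $K$ be the number of descendants at depth $b$ of a particle at depth $a>b$. As a function of $\log(a/b)$, the quantity $W=1-\mathbf E(1-w)^K$ solves $W'=(W-W^{1+\beta})/\beta$. Hence
$$1-\mathbf E(1-w)^K=\Big(1-\frac ba+\frac ba\,w^{-\beta}\Big)^{-1/\beta},\qquad \mathbf EK=(a/b)^{1/\beta}. \tag{2.2}$$

### 2.2. Two properties of clusters

Put $r_n=\sum_{m\ge n}m2^{-m/2}$, so that $r_n\le Cn2^{-n/2}$.

**Lemma 2.1.** *With probability one, all clusters are nonempty and compact, and for all large $n$ the descendants of each particle at depth $2^{-n}$ stay within distance $r_n$ of its position at that depth. Consequently, the cluster of a particle contains every limit of positions of its descendants along depths tending to $0$.*

*Proof.* Let $Y$ be the total mass of the limit measure of a particle at depth $a$. Take $w=1-\exp(-q(\beta b)^{1/\beta})$ in (2.2) and let $b\to0$. This gives
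$$1-\mathbf Ee^{-qY}=\big(1+q^{-\beta}/(\beta a)\big)^{-1/\beta}.$$
Letting $q\to\infty$ shows that $Y>0$ a.s.

Consider the particles at depth $2^{-m-1}$ whose ancestral path has oscillated by more than $m2^{-m/2}$ since depth $2^{-m}$. Their expected number is at most $C2^{m/\beta}e^{-cm^2}$. By the Borel–Cantelli lemma there are none for large $m$. Since no line of descent dies out, the bound $r_n$ and compactness follow.

Finally, for large $n$, a descendant at depth less than $2^{-n}$ lies within $2r_n$ of the nonempty cluster of its ancestor at depth $2^{-n}$. This gives the last claim. ∎

**Lemma 2.2.** *Consider a property of compact sets that is preserved by translations, dilations and passing to compact supersets. Suppose that the cluster of a single particle has it on an event of positive probability. Then a.s. every open $U$ with $X_t(U)>0$ contains a compact subset of $S_t$ with this property.*

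*Proof.* By scaling, the probability $p>0$ of this event can be taken to be the same for all starting depths and positions. Given that a particle has $k$ descendants at some depth, its cluster lacks the property with probability at most $(1-p)^k$. The number of descendants tends to infinity, so a.s. all clusters have the property. By Lemma 2.1, every open set meeting $S_t$ contains a cluster. ∎

### 2.3. The forest of big jumps

In this subsection $d$ exceeds a large absolute constant, and
$$2/\beta\le d\le4/\beta,\qquad 1/d\le\varepsilon\le1/4. \tag{2.3}$$
Put
$$s_n=(1-\varepsilon)^n,\qquad N=\lceil\beta^{-1/\beta}\rceil .$$
Then $1/\beta\le N^\beta\le d$ and $\log N\le d\log d$.

A *big jump of level $n$* is a branching event with more than $N$ offspring, at a depth in $[s_n,(1+d^{-2})s_n]$. Let $u$ be such a jump, with position $x_u$. For $i\le N$, the $i$th *successor* of $u$ is the earliest big jump of level $n+1$ in the family of the $i$th offspring of $u$, if there is one. The *displacement* of a successor $u'$ is
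$$\zeta=\frac{x_{u'}-x_u}{\sqrt{\varepsilon s_n}}.$$

Let $z_1,\dots,z_m\in\mathbb R^d$ be given, and start one particle at depth $3$. With positive probability it dies before reaching depth $2$, it has at least $m$ offspring, and for each $i\le m$ the $i$th offspring dies in a big jump of level $0$ within distance $1$ of $z_i$. We work conditionally on this event. These $m$ jumps are the *roots*. Together with their iterated successors they are the *vertices* of a forest.

Let $\mathcal F_n$ be generated by the vertices of level at most $n$, with their depths and positions. By the branching property, given $\mathcal F_n$, the families of the first $N$ offspring of all level $n$ vertices are independent, and each evolves as a system started from one particle.

**Lemma 2.3.** *Let $u$ be a vertex of level $n$, let $i\le N$, and let $T$ be a Borel subset of $\{|\zeta|\le3\sqrt d\}$. Given $\mathcal F_n$, the probability that the $i$th successor of $u$ exists and has displacement in $T$ is at least $M\gamma(T)/N$, where*
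$$M=c\,d^{-3}(1-\varepsilon)^{-1/\beta}.$$
*The law of the displacement is rotation invariant.*

*Proof.* Let $a$ be the depth of $u$ and $b=(1+d^{-2})s_{n+1}$. Then $1<a/b\le2$ and $(a/b)^{1/\beta}\ge c(1-\varepsilon)^{-1/\beta}$. A particle alive at depth $b$ dies in a big jump of level $n+1$ with probability
$$w=\frac{\mathbf P(\xi>N)}{1+d^2}.$$
By (2.1), $w\ge1/(4d^3N)$ and $w^\beta\le\beta$. By (2.2), the successor exists with probability at least
$$w\Big(\frac ab\Big)^{1/\beta}\Big(1+\frac ab\,w^\beta\Big)^{-1/\beta}\ge e^{-2}w\Big(\frac ab\Big)^{1/\beta}\ge\frac{c(1-\varepsilon)^{-1/\beta}}{d^3N}.$$

The successor is selected from the family tree alone. Given that tree, its displacement is centred Gaussian with covariance $\sigma^2\mathrm{Id}$, where $|\sigma^2-1|\le d^{-2}/\varepsilon\le1/d$. On $\{|\zeta|\le3\sqrt d\}$, the density of this law with respect to $\gamma$ is bounded below by an absolute constant. ∎

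The next lemma removes the vertices at which a required property fails.

**Lemma 2.4.** *Suppose that each vertex $u$ carries an event $F_u$, determined by the subtree rooted at $u$, with $\mathbf P(F_u\mid\mathcal F_n)\le1/(4N^2)$ when $u$ has level $n$. Then the vertices can be labelled good or bad so that:*

(i) *the label of $u$ is determined by its subtree, and $\mathbf P(u\text{ is bad}\mid\mathcal F_n)\le1/(2N^2)$;*

(ii) *if $u$ is good, then $F_u$ does not occur and at most one successor of $u$ is bad.*

*Proof.* Call $u$ $0$-bad if $F_u$ occurs. Call it $(m+1)$-bad if $F_u$ occurs or at least two of its successors are $m$-bad. These events increase with $m$. Their conditional probabilities are at most $1/(2N^2)$. This follows by induction from the conditional independence of the subtrees, since
$$\frac1{4N^2}+\binom N2\Big(\frac1{2N^2}\Big)^2\le\frac1{2N^2}.$$
Declare $u$ bad if it is $m$-bad for some $m$. Then (i) holds. Two bad successors are both $m$-bad for large $m$, which gives (ii). ∎

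## 3. Upper bound for the topological dimension

Theorem 1.2(a) is a consequence of the following statement.

**Proposition 3.1.** *Let $\frac2{\beta d}<\frac j{j+1}$. Then a.s., for every $n$ with $2^{-n}<t$, no point belongs to the clusters of $j+1$ distinct particles at depth $2^{-n}$.*

*Proof.* Condition on the system at depth $2^{-n}$ and fix $j+1$ distinct particles. For $m>n$, their descendants at depth $2^{-m}$ form independent point processes. Each intensity is $2^{(m-n)/\beta}$ times a Gaussian density, and these densities are bounded uniformly in $m$.

Count the ways of choosing one descendant of each particle so that all lie within $2r_m$ of the first. The expected count is at most
$$C2^{m(j+1)/\beta}r_m^{jd}\le Cm^{jd}\,2^{m((j+1)/\beta-jd/2)},$$
which tends to $0$. By Lemma 2.1, a common point of the clusters would make the count positive for all large $m$. By Fatou's lemma this has probability zero. ∎

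*Proof of Theorem 1.2(a).* The clusters at depth $2^{-n}$ form a finite closed cover of the compact set $S_t$. Its mesh tends to $0$, and each point lies in at most $j$ of its members. The covering characterization of dimension [10, Chapter V] gives $\dim S_t\le j-1$. ∎

## 4. Lower bound for the topological dimension

By Lemma 2.2, parts (b) and (c) of Theorem 1.2 reduce to the next proposition.

**Proposition 4.1.** (a) *If $d<2/\beta$, then a cluster contains a cube with positive probability.*

(b) *If (1.2) holds with $C_0$ large enough, then a cluster has dimension at least $j$ with positive probability.*

Part (a) needs no big jumps, and we prove it first.

### 4.1. Proof of Proposition 4.1(a)

Let $m\ge2$ be an integer. Divide $[0,1]^d$ into cubes of side $m^{-n}$, and call such a cube *full* if it contains at least $k2^n$ particles at depth $m^{-2n}$. The integer $k$ will be chosen below.

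Take a particle in one of these cubes at that depth. Let $K$ be the number of its descendants at depth $m^{-2n-2}$, and let $\nu$ be the number of them in a prescribed subcube of side $m^{-n-1}$. The law of $K$ does not depend on $n$, and $\mathbf EK=m^{2/\beta}$. Since the motion is independent of the family tree,
$$\mathbf E[\nu;K\le K_0]\ge c\,m^{-d}\,\mathbf E[K;K\le K_0],$$
where $c$ depends only on $d$. As $d<2/\beta$, we can fix $m$ and then $K_0$ so that the right side is at least $3$.

Apply Hoeffding's inequality to the variables $\nu1_{\{K\le K_0\}}$ of $k2^n$ particles. A given subcube of a full cube then fails to be full with conditional probability at most $\exp(-2k2^n/K_0^2)$. Choose $k$ so that
$$\sum_{n\ge0}m^{d(n+1)}\exp(-2k2^n/K_0^2)<1.$$
If we start from one particle at depth $2$, the unit cube is full with positive probability. Hence, with positive probability, all the cubes are full. By Lemma 2.1 the cluster then contains $[0,1]^d$. ∎

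### 4.2. Ubiquity of big jumps

For the rest of this section assume (1.2), and put
$$\kappa=\frac j{j+1},\quad \theta=5\sqrt j,\quad \varepsilon=\Big(\frac{\theta^2}d\Big)^{1/3},\quad R^2=(\kappa+17\varepsilon)d,\quad L=2\cdot3^j.$$
If $C_0\ge57$, then
$$\kappa+19\varepsilon\le\frac2{\beta d}\le1. \tag{4.1}$$
Thus (2.3) holds, and $R,\theta\le\sqrt d$. Moreover, (1.2) forces $d\ge8C_0^3$, so we may assume that $d$ exceeds any given absolute constant.

For $|v|\le\sqrt\varepsilon R$ and a list $e=(e_1,\dots,e_L)$ of vectors in the closed unit ball, define
$$T_\theta(v,e)=\big\{\zeta:\ |\zeta-v|\le\sqrt d+\theta,\ \ |(\zeta-v)\cdot e_l|\le\theta\text{ for all }l\le L\big\}.$$
A point of this set is the prescribed vector $v$ plus an error that is almost orthogonal to $L$ prescribed directions.

Let $F_u$ be the event that, for some such $(v,e)$, fewer than two successors of $u$ have displacement in $T_\theta(v,e)$.

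**Lemma 4.2.** *If $u$ has level $n$, then $\mathbf P(F_u\mid\mathcal F_n)\le1/(4N^2)$.*

*Proof.* First fix $(v,e)$. The set $T_{\theta-2}(0,e)$ is symmetric. Since $\theta-2\ge3\sqrt j$, Gaussian concentration gives
$$\gamma(T_{\theta-2}(0,e))\ge1-(2L+1)e^{-9j/2}\ge\tfrac12 .$$
By symmetry,
$$\gamma(T_{\theta-2}(v,e))=e^{-|v|^2/2}\int_{T_{\theta-2}(0,e)}\cosh(v\cdot z)\,\gamma(dz)\ge\tfrac12e^{-\varepsilon R^2/2}.$$
By Lemma 2.3 and (4.1), the number of successors with displacement in $T_{\theta-2}(v,e)$ is binomial with mean at least
$$cd^{-3}\exp\Big(\frac\varepsilon\beta-\frac{\varepsilon R^2}2\Big)\ge cd^{-3}e^{\varepsilon^2d}\ge Ld^3.$$
The last step uses $\varepsilon^2d\ge\max\{25j,d^{1/3}\}$. So this number is less than two with probability at most $3e^{-Ld^3/2}$.

Now take a $1$-net of the ball $\{|v|\le\sqrt\varepsilon R\}$ and a $1/(2\sqrt d)$-net of the unit ball, each with at most $(5\sqrt d)^d$ points. If $v'$ and $e'_l$ are the net points closest to $v$ and $e_l$, the triangle inequality gives
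$$T_{\theta-2}(v',e')\subset T_\theta(v,e).$$
Hence
$$\mathbf P(F_u\mid\mathcal F_n)\le3(5\sqrt d)^{d(L+1)}e^{-Ld^3/2}\le e^{-d^2}\le\frac1{4N^2}.\qquad∎$$

Label the vertices by Lemma 2.4. Then

$$\text{every good vertex has a good successor with displacement in any given }T_\theta(v,e). \tag{4.2}$$

### 4.3. Passing from one scale to the next

This step is deterministic and uses only (4.2). Let $\Omega_n$ be the union of the closed balls of radius $R\sqrt{s_n}$ centred at the good vertices of level $n$. Let $I$ be a closed cube in $\mathbb R^j$.

**Lemma 4.3.** *For every continuous $f_n:I\to\Omega_n$ there is a continuous $f_{n+1}:I\to\Omega_{n+1}$ with $\sup_I|f_{n+1}-f_n|\le2\sqrt{ds_n}$.*

*Proof.* Rescale so that $s_n=1$, and let $\eta\in(0,1)$ be small. Take the standard triangulation of a cubic grid on $I$, so fine that $f_n$ oscillates by at most $\eta$ on each simplex. Call two grid points neighbours if they lie in a common simplex. Each grid point has at most $3^j$ neighbours, itself included.

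For each grid point $y$, choose a good vertex $u(y)$ of level $n$ such that
$$w_y=f_n(y)-x_{u(y)}\quad\text{satisfies}\quad|w_y|\le R.$$
Now treat the grid points in some order. By (4.2), we can choose a good successor $u'(y)$ of $u(y)$ with displacement $\sqrt\varepsilon\,w_y+g_y$, where

- $|g_y|\le\sqrt d+\theta$;
- $|g_y\cdot w_z|\le\theta|w_z|$ for every neighbour $z$ of $y$;
- $|g_y\cdot g_z|\le\theta|g_z|$ for every neighbour $z$ treated before $y$.

At most $L$ directions are involved in each choice.

Let $\sigma$ be a simplex of the triangulation with $k\le j+1$ corners and barycentre $b_\sigma$. Define
$$\bar g_\sigma=\frac1k\sum_{z\text{ corner of }\sigma}g_z,\qquad c_\sigma=f_n(b_\sigma)+\sqrt\varepsilon\,\bar g_\sigma .$$
We claim that
$$|c_\sigma-x_{u'(y)}|\le R\sqrt{1-\varepsilon}\qquad\text{for every corner }y\text{ of }\sigma. \tag{4.3}$$

Since $x_{u'(y)}=x_{u(y)}+\varepsilon w_y+\sqrt\varepsilon\,g_y$, the vector $c_\sigma-x_{u'(y)}$ is within $\eta$ of
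$$h=(1-\varepsilon)w_y+\sqrt\varepsilon\,(\bar g_\sigma-g_y).$$
Write $\bar g_\sigma-g_y=\sum_za_zg_z$. Then $\sum a_z^2=1-1/k\le\kappa$ and $\sum|a_z|\le2$. Therefore
$$|\bar g_\sigma-g_y|^2\le\kappa(\sqrt d+\theta)^2+4\theta(\sqrt d+\theta)\le\kappa d+11\theta\sqrt d$$
and
$$|w_y\cdot(\bar g_\sigma-g_y)|\le2\theta\sqrt d .$$
We have $\theta\sqrt{\varepsilon d}=\varepsilon^2d$ and $(1-\varepsilon)R^2\ge(\kappa+16\varepsilon)d$. Consequently,
$$|h|^2\le(1-\varepsilon)^2R^2+\varepsilon(\kappa+15\varepsilon)d\le(1-\varepsilon)R^2-\varepsilon^2d .$$
This proves (4.3) if $\eta$ is small enough.

Set $f_{n+1}(b_\sigma)=c_\sigma$ for every $\sigma$, and extend affinely over the barycentric subdivision. A simplex of that subdivision corresponds to a chain $\sigma_0\subset\dots\subset\sigma_m$. If $y$ is a corner of $\sigma_0$, then (4.3) puts every $c_{\sigma_i}$ in the ball of radius $R\sqrt{1-\varepsilon}$ around $x_{u'(y)}$. By convexity, $f_{n+1}$ takes its values in $\Omega_{n+1}$.

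Finally, $|c_{\sigma_i}-f_n(p)|\le\eta+2\sqrt{\varepsilon d}\le2\sqrt d$ for all $p\in\sigma_m$. This gives the bound on $f_{n+1}-f_n$. ∎

### 4.4. Proof of Proposition 4.1(b)

Let $H=1+2\sum_{n\ge0}\sqrt{ds_n}$ and $I=[-H,H]^j$. Define $f_0:I\to\mathbb R^d$ by $f_0(y)=(y,0)$. In Section 2.3, take the points $z_i$ to be a finite $1$-net of $f_0(I)$. Given $\mathcal F_0$, the roots are good independently, each with probability at least $1/2$. So with positive probability all of them are good, and then $f_0(I)\subset\Omega_0$ because $R\ge2$.

On this event Lemma 4.3 gives maps $f_n:I\to\Omega_n$. They converge uniformly to a continuous map $f$ with $|f-f_0|\le H-1$. By Lemma 2.1, $f(I)$ lies in the cluster of the initial particle.

Suppose that $\dim f(I)<j$. Every continuous map from a compact space of dimension less than $j$ to $\mathbb R^j$ is a uniform limit of continuous maps that omit $0$ [10, Theorem VI 1]. Apply this to the projection $\pi$ of $f(I)$ on the first $j$ coordinates. We get a continuous $\tilde\pi:f(I)\to\mathbb R^j\setminus\{0\}$ with $|\tilde\pi-\pi|\le1$. The map $y\mapsto y-\tilde\pi(f(y))$ then sends $I$ into itself and has no fixed point, contrary to Brouwer's theorem. Hence $\dim f(I)\ge j$. ∎

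## 5. Arcs close to the critical dimension

For $j=1$, Section 4 leaves a gap of order $d^{2/3}$ below $4/\beta$. We reduce it to order $\log d$ by choosing the successors of two vertices jointly. In view of Lemma 2.2 and Theorem 1.2(b), Theorem 1.1 follows from the next proposition.

**Proposition 5.1.** *If $d\ge2/\beta$ and (1.1) holds with $C_0$ large enough, then a cluster contains an arc with positive probability.*

These assumptions give $d\ge2/\beta\ge C_0\log2$, so we may again take $d$ large. We use the forest of Section 2.3 with $\varepsilon=1/4$.

Call a successor *short* if its displacement satisfies $|\zeta|^2\le3d/2$. Call two distinct vertices $u,v$ of level $n$ *close* if $|x_u-x_v|^2\le2ds_n$. Two distinct short successors of the same vertex are always close.

A *continuation* of a close pair $(u,v)$ is a close pair $(u',v')$ in which $u'$ is a short successor of $u$ and $v'$ is a short successor of $v$. Continuations are *disjoint* if they share no vertex.

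### 5.1. Close pairs persist

**Lemma 5.2.** *Given $\mathcal F_n$, a close pair of level $n$ has four disjoint continuations with probability at least $1-e^{-d^2}$.*

*Proof.* Rescale and rotate so that $s_n=1$ and $x_v-x_u=(\ell,0,\dots,0)$ with $0\le\ell\le\sqrt{2d}$. Write $\zeta=(\zeta_1,\zeta_\perp)$ and put
$$A=\{\zeta:\ \ell/4\le\zeta_1\le\ell/4+1,\ \ |\zeta_\perp|^2\le7d/8\}.$$
For large $d$, successors with displacement in $A$ or $-A$ are short.

Let $u'$ have displacement $\zeta\in A$ and let $v'$ have displacement $\zeta'\in-A$. Say that they *match* if the angle between $\zeta_\perp$ and $\zeta'_\perp$ has cosine at least $1/7$. In that case
$$|\zeta'_\perp-\zeta_\perp|^2\le2\cdot\frac67\cdot\frac{7d}8=\frac{3d}2.$$
The first coordinate of $x_{v'}-x_{u'}=x_v-x_u+(\zeta'-\zeta)/2$ lies in $[3\ell/4-1,3\ell/4]$. Hence
$$|x_{v'}-x_{u'}|^2\le\frac{9d}8+\frac{3d}8=2ds_{n+1},$$
so a matching pair is a continuation.

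Let $\omega$ be the probability that two independent uniform unit vectors in $\mathbb R^{d-1}$ have inner product at least $1/7$. The density of this inner product is at least $c\sqrt d\,(1-x^2)^{(d-4)/2}$. Integrating over $[1/7,1/7+1/d]$ gives
$$\omega\ge cd^{-1/2}(48/49)^{d/2}.$$
Under $\gamma$, the condition on $\zeta_1$ in the definition of $A$ has probability at least $cd^{-1/2}e^{-d/16}$. The condition on $\zeta_\perp$ has probability at least $cd^{-1/2}(7/8)^{d/2}e^{d/16}$; to see this, integrate the $\chi^2_{d-1}$ density over $[7d/8-1,7d/8]$ and use Stirling's formula. Thus
$$\gamma(A)\ge cd^{-1}(7/8)^{d/2}.$$
Put $\Lambda=M\gamma(A)$. If $C_0$ is large enough, then (1.1) gives
$$\Lambda^2\omega\ge cd^{-17/2}(4/3)^{2/\beta-d/2}\ge d^{10}. \tag{5.1}$$
In particular, $\Lambda\ge d^5$.

By Lemma 2.3 and Chernoff's bound, outside an event of probability $2e^{-\Lambda/8}$, the vertex $u$ has at least $\Lambda/2$ successors with displacement in $A$, and $v$ has at least $\Lambda/2$ with displacement in $-A$. Condition on which successors these are. The directions of their components $\zeta_\perp$ are then independent and uniform.

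Form $d^3$ disjoint groups, each with $k=\lfloor\Lambda/(2d^3)\rfloor$ of these successors of $u$ and $k$ of these successors of $v$. By rotation invariance, the $k^2$ matching events within a group are pairwise independent, and each has probability $\omega$. By (5.1), $k^2\omega\ge2$. Chebyshev's inequality shows that a group contains a match with probability at least $1/2$.

The groups are independent, so fewer than four of them contain a match with probability at most $4d^92^{-d^3}$. The two error terms add up to at most $e^{-d^2}$ for large $d$. ∎

Declare every close pair *$0$-tied*. Call a close pair *$(m+1)$-tied* if it has three disjoint $m$-tied continuations. These conditions become stronger as $m$ increases. A pair is *tied* if it is $m$-tied for all $m$. Since a pair has finitely many continuations, a tied pair has three disjoint tied continuations.

**Lemma 5.3.** *Given $\mathcal F_n$, a close pair of level $n$ is tied with probability at least $1-2e^{-d^2}$.*

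*Proof.* Let $q_m$ be the supremum of the conditional probability that a close pair is not $m$-tied, over all levels, depths and positions. When four disjoint continuations exist, select them in an $\mathcal F_{n+1}$-measurable way. Their eight subtrees are conditionally independent. The pair is $(m+1)$-tied unless at least two of the four fail to be $m$-tied. Thus
$$q_0=0,\qquad q_{m+1}\le e^{-d^2}+6q_m^2,$$
and by induction $q_m\le2e^{-d^2}$ for all $m$. ∎

### 5.2. Proof of Proposition 5.1

Now let $F_u$ be the event that some two distinct short successors of $u$ are not tied. By Lemma 5.3, its conditional probability is at most $N^2e^{-d^2}$. This is at most $1/(4N^2)$, because $\log N\le d\log d$. Label the vertices good or bad by Lemma 2.4.

A *chain* of level $n$ is a nonconstant finite sequence of good level $n$ vertices in which consecutive terms are equal or tied. In Section 2.3, take the twelve points $z_i=(i\sqrt d,0,\dots,0)$, $1\le i\le12$. Consecutive roots are close. Hence the roots form a chain with conditional probability at least $1-6N^{-2}-22e^{-d^2}>0$. We work on this event.

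Given a chain $u_1,\dots,u_m$, we replace each $u_i$ by two good short successors $u_i^-,u_i^+$, possibly equal. Every term of the chain belongs to some tied pair, so it has at least three short successors, and at most one of these is bad. The choice is made as follows.

- If $u_i\ne u_{i+1}$, this pair has three disjoint tied continuations, and at most two of them contain a bad vertex. Let $(u_i^+,u_{i+1}^-)$ be one that does not.
- If $u_i=u_{i+1}$, let $u_i^+=u_{i+1}^-$ be any good short successor.
- Let $u_1^-$ and $u_m^+$ be any good short successors of $u_1$ and $u_m$.

Since $u_i$ is good, $F_{u_i}$ does not occur, so $u_i^-$ and $u_i^+$ are equal or tied. Therefore $u_1^-,u_1^+,\dots,u_m^-,u_m^+$ is a chain of the next level.

Starting from the roots, we obtain for each $n$ a chain of level $n$ with $12\cdot2^n$ terms. Divide $[0,1]$ into that many equal intervals, and let $f_n$ take the position of the $i$th term on the $i$th interval. Then
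$$\sup|f_{n+1}-f_n|\le\sqrt{3ds_n/8},\qquad\sum_{n\ge0}\sqrt{3ds_n/8}<5\sqrt d .$$
The discontinuities of $f_n$ have size at most $\sqrt{2ds_n}$. So $f_n$ converges uniformly to a continuous path $f$, and by Lemma 2.1 this path lies in the cluster of the initial particle. Finally,
$$|f(1)-f(0)|\ge11\sqrt d-2-10\sqrt d>0.$$
The image of a path with distinct endpoints contains an arc. This proves Proposition 5.1, and with it Theorem 1.1. ∎

## References

[1] R. Abraham. On the connected components of the support of super Brownian motion and of its exit measure. *Stochastic Process. Appl.* 60 (1995), 227–245.

[2] J. T. Chayes, L. Chayes and R. Durrett. Connectivity properties of Mandelbrot's percolation process. *Probab. Theory Related Fields* 77 (1988), 307–324.

[3] D. A. Dawson and E. A. Perkins. Historical processes. *Mem. Amer. Math. Soc.* 93 (1991), no. 454.

[4] J.-F. Delmas. Path properties of superprocesses with a general branching mechanism. *Ann. Probab.* 27 (1999), 1099–1134.

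[5] J. Ding, E. Gwynne and Z. Zhuang. Percolation of thick points of the log-correlated Gaussian field in high dimensions. Preprint (2024).

[6] T. Duquesne and J.-F. Le Gall. Random trees, Lévy processes and spatial branching processes. *Astérisque* 281 (2002).

[7] A. El Gamal and E. C. van der Meulen. A proof of Marton's coding theorem for the discrete memoryless broadcast channel. *IEEE Trans. Inform. Theory* 27 (1981), 120–122.

[8] K. Fleischmann. Critical behavior of some measure-valued processes. *Math. Nachr.* 135 (1988), 131–147.

[9] T. Hughes and E. Perkins. On the boundary of the zero set of super-Brownian motion and its local time. arXiv:1802.03681.

[10] W. Hurewicz and H. Wallman. *Dimension Theory.* Princeton University Press, 1941.

[11] C. Mueller, L. Mytnik and E. Perkins. On the boundary of the support of super-Brownian motion. arXiv:1512.08610.

[12] L. Mytnik and E. Perkins. Regularity and irregularity of $(1+\beta)$-stable super-Brownian motion. *Ann. Probab.* 31 (2003), 1413–1440.

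[13] L. Mytnik and V. Wachtel. Multifractal analysis of superprocesses with stable branching in dimension one. *Ann. Probab.* 43 (2015), 2763–2809.

[14] E. Perkins. Dawson–Watanabe superprocesses and measure-valued diffusions. In *Lectures on Probability Theory and Statistics (Saint-Flour, 1999)*, Lecture Notes in Math. 1781, Springer, 2002.

[15] R. Tribe. The connected components of the closed support of super Brownian motion. *Probab. Theory Related Fields* 89 (1991), 75–87.

[16] X. Zhou. On criteria of disconnectedness for $\Lambda$-Fleming–Viot support. *Electron. Commun. Probab.* 19 (2014).
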